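\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\LM}{\mathrm{LM}}

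\title[Sharp universality for the loop soup]{Sharp Universality for the Random Walk Loop Soup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the random walk loop soups on a sequence of planar graphs converge to the Brownian loop soup if and only if the random walk, started from a single vertex, converges to Brownian motion up to a time change. The graphs may be weighted and oriented. This removes the crossing estimate and the density bound from a theorem of Pang, and adds the converse. We determine the bounded planar domains in which convergence always holds, and we show that the time parameterizations of the loops converge when that of the walk does. In every dimension, and without planarity, the same equivalence holds under a large-scale Harnack inequality. The proof writes the loop measure as a sum of traces and evaluates them with a Harnack inequality, which in the plane follows from either side of the equivalence.
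\end{abstract}
\maketitle

\section{Introduction}

Lawler and Werner \cite{LW} constructed the Brownian loop soup (BLS), a Poisson collection of Brownian loops whose law is conformally invariant and consistent under restriction to subdomains. It is one of the basic tools of two-dimensional random geometry. For example, the boundaries of its clusters form the conformal loop ensembles \cite{SW}.

Every Markov chain has a loop soup of its own; see \cite{LL,LJ}. For simple random walk on $\Z^2$, Lawler and Trujillo Ferreras \cite{LTF} showed that this random walk loop soup (RWLS) converges to the BLS, by coupling random walk bridges with Brownian bridges. Quantitative couplings are now also known on $\Z^d$ \cite{SS,Qian} and on Voronoi networks \cite[Lemma~3.5]{CD}.

For general planar graphs, the closest result to ours is due to Pang \cite{Pang}. It gives convergence of the RWLS in bounded simply connected domains under three hypotheses from the work of Berestycki, Laslier and Ray \cite{BLR}: an invariance principle, a bound on the density of vertices, and a Russo--Seymour--Welsh type crossing estimate that is uniform in space and holds down to the mesh scale. The crossing estimate fails on natural disordered graphs, such as supercritical percolation clusters. On the other hand, Yadin and Yehudayoff \cite{YY} showed that the invariance principle alone suffices for the convergence of planar loop-erased random walk.

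We show that for the loop soup the invariance principle is both sufficient and necessary. Write $\cL^\delta_{\alpha,D}$ and $\cL_{\alpha,D}$ for the RWLS and the BLS of intensity $\alpha$, restricted to the loops contained in $D$. Call a bounded open set $D\subset\C$ \emph{admissible} if almost every Brownian loop that meets $\C\setminus D$ meets a component of $\C\setminus D$ with more than one point. All bounded simply or finitely connected domains are admissible.

\begin{theorem}\label{main}
Let $\{\Gamma^\delta\}$ be a sequence of planar graphs as in Section~\ref{graphs}. The following statements are equivalent as $\delta\to0$.
\begin{enumerate}[(a)]
\item For some point $o$ and some vertices $o^\delta\to o$, the random walk from $o^\delta$ converges in law, up to time change, to Brownian motion from $o$.
\item Every point $z$ is a limit of vertices, and for all vertices $x^\delta\to z$ the random walk from $x^\delta$ converges in law, up to time change, to Brownian motion from $z$.
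\item For every $\alpha>0$ and every admissible $D$, in the loop soup topology of Section~\ref{soups},
\[ \cL^\delta_{\alpha,D}\xrightarrow[\delta\to0]{(d)}\cL_{\alpha,D}. \]
\item For some $\alpha>0$, this convergence holds for all balls $D=B(0,R)$.
\end{enumerate}
\end{theorem}

The topology is that of \cite{Pang}, whose main theorem is (a)$\Rightarrow$(c) for $\alpha=1$ and simply connected $D$, under the two further hypotheses. Planarity enters our proof only through a Harnack inequality, stated as condition (H) in Section~\ref{graphs}. This gives a result in every dimension. For $d\ge3$ we call a bounded open set $D\subset\R^d$ admissible if each boundary point is the tip of a finite open cone lying outside $\overline D$.

\begin{theorem}\label{general}
Let $d\ge2$ and let $\{\Gamma^\delta\}$ be graphs in $\R^d$, not necessarily planar, which satisfy \textup{(H)}. Then (a)--(d) are equivalent.
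\end{theorem}

We can also keep track of time.

\begin{theorem}\label{timed}
Suppose that the graphs are planar or satisfy \textup{(H)}. In the topology which records the time parameterizations of the loops, (c) and (d) are each equivalent to the following statement: from some initial laws whose supports shrink to a point, the random walk converges to Brownian motion with its time parameterization.
\end{theorem}

These statements are sharp in three ways, as we show in Appendix~\ref{sharp}. Without planarity or (H), statement (b) does not imply (d). Convergence of the soup in a single disc does not imply (a). Finally, for every bounded open $D\subset\C$ that is not admissible, there are planar graphs satisfying (a) whose soups in $D$ do not converge to the BLS. We obtain no rate of convergence, and we do not study clusters.

The proof does not use Wilson's algorithm or SLE, and it identifies the limit directly. It has two ingredients. First, the mass of the loops that cross an annulus $k$ times is $1/k$ times the trace of a $k$-step return kernel. For random walks this formula appears in Chang and Sapozhnikov \cite[Section~2.3]{CS}, who combine it with the Harnack inequality on $\Z^d$ to obtain bounds. Traces are not continuous under weak convergence, because they require the walk to return exactly to its starting vertex. A Harnack inequality with constant close to $1$ allows us to replace this requirement by a return to a small cube, which does pass to the limit. Read backwards, the same formula shows that a piece of a very large loop is almost a free random walk, and this gives the converse.

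Second, on a planar graph each of (a) and (d) implies (H). We use the familiar argument which combines the maximum principle with circuits in an annulus. For rescalings of one irreducible graph, a Harnack inequality under (a) also follows from the Poisson kernel estimate of \cite[Lemma~1.2]{YY}. The loop measure is unchanged by Doob transforms \cite{LJL}, so under (d) we only learn that some conditioned walk makes circuits. We show that this is enough.

As an application, we obtain the scaling limit in a random environment. In the plane no moment or ellipticity condition is needed, and supercritical bond percolation is included.

\begin{corollary}\label{rcm}
Let $(\omega_e)$ be i.i.d.\ conductances in $[0,\infty)$ on the edges of $\Z^d$. Assume either that $d=2$ and $\Pp(\omega_e>0)>1/2$, or that $d\ge3$ and $\omega_e$ is bounded away from $0$ and $\infty$. Let $\Gamma^\delta$ be the infinite cluster of positive conductances, scaled by $\delta$. There is a constant $\lambda>0$ such that, for almost every $\omega$, the loop soups of the walk with jump rates $\lambda\delta^{-2}\omega_e$ satisfy (c), time parameterizations included.
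\end{corollary}

Section~\ref{setup} contains the definitions and the trace formula. Section~\ref{planar} proves the Harnack inequality on planar graphs. In Section~\ref{limit} we prove the two directions of the equivalence and deduce the results above.

\section{Background and setup}\label{setup}

\subsection{Graphs and assumptions}\label{graphs}
Fix $d\ge2$ and identify $\R^2$ with $\C$. Let $B(z,r)$ be the open Euclidean ball. The index $\delta$ runs along a sequence tending to $0$, and no relation between $\delta$ and the geometry is assumed.

A graph $\Gamma^\delta$ has a nonempty set of vertices in $\R^d$ and oriented edges $(u,v)$, $u\ne v$, carrying probabilities $q(u,v)>0$ with $\sum_vq(u,v)=1$. Each edge is drawn as a parameterized simple arc from $u$ to $v$. Throughout, \emph{each bounded set meets finitely many edges, and infinitely many vertices can be reached from each vertex}. In particular the walk leaves every bounded set almost surely. The graph is \emph{planar} if $d=2$ and any two edges are either the same arc or meet only at common endpoints.

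\begin{remark}
The reachability condition holds for every infinite strongly connected graph, and it follows from the crossing estimate in \cite{Pang}. It is needed for the problem to make sense. If it fails, there is a finite closed class. The loops in that class have infinite total mass and diameters bounded below, so the soup is not an element of the space defined in Section~\ref{soups}.
\end{remark}

We view the walk $X$ as a continuous curve. Given the sequence of edges, the edges are run through in independent positive times, whose laws depend only on the edge. This covers both discrete-time and continuous-time walks. The times matter only in Theorem~\ref{timed} and Corollary~\ref{rcm}. Unless stated otherwise, hitting and exit times of the walk refer to its visits to vertices. Brownian motion is denoted by $W$.

\smallskip\noindent\textbf{Space of curves.}
For $\kappa\in\{0,1\}$ and curves $\gamma,\gamma'$ of durations $t_\gamma,t_{\gamma'}$, put
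\begin{equation}\label{metric}
\varrho_\kappa(\gamma,\gamma')=\inf_\phi\Big(\sup_t|\gamma(t)-\gamma'(\phi(t))|+\kappa\sup_I\big||\phi(I)|-|I|\big|\Big).
\end{equation}
Here $\phi:[0,t_\gamma]\to[0,t_{\gamma'}]$ ranges over increasing homeomorphisms and $I$ over subintervals. Curves at distance zero are identified. Thus $\varrho_0$ is the uniform distance up to time change, while $\varrho_1$ gives uniform convergence together with convergence of durations. Both spaces are separable.

We consider the following properties.
\begin{enumerate}[leftmargin=3.6em]
\item[$(\IP^\kappa_z)$] \textbf{Invariance principle.} There are initial laws $\pi^\delta_z$ whose supports shrink to $z$ such that, for every $R>|z|$, the curve $X$ started from $\pi_z^\delta$ and stopped when it first meets $\partial B(0,R)$ converges in law for $\varrho_\kappa$ to $W$, started from $z$ and stopped in the same way.
\item[(M)] \textbf{Small mesh.} For every $R$, the largest diameter of an edge meeting $B(0,R)$ tends to $0$.
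\item[(H)] \textbf{Harnack inequality.} Property (M) holds, and there are constants $C,K>1$ with the following property. For every $z$ and $r>0$, if $\delta$ is small enough depending on $z$ and $r$, then every $u\ge0$ which is harmonic in $B(z,Kr)$ satisfies $u(x)\le Cu(y)$ for all vertices $x,y\in B(z,r)$.
\end{enumerate}
Here $u$ is a function on all vertices, and it is harmonic in $U$ if $u(x)=\sum_vq(x,v)u(v)$ at each vertex $x\in U$. The convergence in (a) and (b) means $(\IP^0)$ with Dirac initial laws. The convergence of the walk in Theorem~\ref{timed} means $(\IP^1_o)$ for some $o$.

\subsection{Loop measures and loop soups}\label{soups}
A loop is a continuous map from a circle $\R/t\Z$ to $\R^d$. We define $\varrho_\kappa$ on loops by \eqref{metric}, where $\phi$ now ranges over orientation-preserving homeomorphisms of circles and $I$ over arcs. The distance between two closed curves as loops is at most twice their distance as curves. Let $\mathscr L_D$ be the set of loops contained in $D$.

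The \emph{random walk loop measure} $\mu^\delta$ is obtained by giving each closed path $(v_0,\dots,v_n=v_0)$, $n\ge1$, the weight $n^{-1}\prod_{i<n}q(v_i,v_{i+1})$, sampling the durations of its steps, and forgetting the root. It gives finite mass to $\mathscr L_D$ for bounded $D$, because the transition matrix restricted to $D$ has spectral radius less than $1$.

Let $p_t$ be the heat kernel, let $\Pp^t_{x,x'}$ be the law of the Brownian bridge, and put
\[ \mathbf M_{x,x'}=\int_0^\infty p_t(x,x')\,\Pp^t_{x,x'}\,dt. \]
The \emph{Brownian loop measure} $\mu$ is the image of $\int t_l^{-1}\,\mathbf M_{x,x}(dl)\,dx$ when the root is forgotten. We use the following standard facts (see \cite{LW}). The measure $\int\mathbf M_{x,x}\,dx$ is invariant when the root is shifted by a fixed fraction of the duration. On loops up to time change, $\mu$ is invariant under translations and dilations. It gives finite mass to each set
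\[ \mathscr L(R,\epsilon)=\{\ell\subset B(0,R):\ \diam\ell>\epsilon\}. \]
By the support theorem for Brownian bridges, it charges every nonempty $\varrho_0$-open set.

The soups $\cL^\delta_{\alpha,D}$ and $\cL_{\alpha,D}$ are the Poisson point processes on $\mathscr L_D$ with intensities $\alpha\mu^\delta$ and $\alpha\mu$. They belong to the space of multisets of loops having, for each $\epsilon>0$, finitely many members of diameter at least $\epsilon$. The distance between two such multisets is the infimum of the $\epsilon$ for which there is a finite partial matching with matched loops at $\varrho_\kappa$-distance at most $\epsilon$ and unmatched loops of diameter at most $2\epsilon$. For $\kappa=0$ this defines the \emph{loop soup topology} of \cite{Pang}. For $\kappa=1$ it defines the topology of Theorem~\ref{timed}.

We will mostly work with the following property.
\begin{enumerate}[leftmargin=3.6em]
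\item[$(\LM^\kappa)$] \textbf{Convergence of loop measures.} We have $\mu^\delta(F)\to\mu(F)$ for every bounded $\varrho_\kappa$-Lipschitz function $F$ which vanishes outside some $\mathscr L(R,\epsilon)$.
\end{enumerate}
Under $(\LM^\kappa)$ the finite measures $F\mu^\delta$ converge weakly to $F\mu$ for every such $F\ge0$. The portmanteau and continuous mapping theorems therefore apply to subsets of $\mathscr L(R,\epsilon)$.

\subsection{Harmonic functions and starting points}
We first improve the constant in (H) by the usual iteration.

\begin{lemma}\label{osc}
Assume \textup{(H)}. For each $\epsilon>0$ there is $\theta(\epsilon)\in(0,1)$ such that the following holds for every $z$, every $r>0$ and all small $\delta$. If $u\ge0$ is harmonic in $B(z,r)$, then $u(x)\le e^\epsilon u(y)$ for all vertices $x,y\in B(z,\theta(\epsilon)r)$.
\end{lemma}
\begin{proof}
Let $r_j=(2K)^{-j}r$, and let $M_j$ and $m_j$ be the maximum and minimum of $u$ on $B(z,r_j)$. We may assume that these balls contain vertices. By (H), $M_1\le Cm_1$. For fixed $j$ and small $\delta$, (M) shows that $(u-m_j)^+$ is harmonic in $B(z,Kr_{j+1})$. Hence $M_{j+1}-m_j\le C(m_{j+1}-m_j)$, which gives $M_{j+1}-m_{j+1}\le(1-1/C)(M_j-m_j)$. It follows that $M_j-m_j\le C(1-1/C)^{j-1}m_j$. Take $j$ large.
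\end{proof}

A curve or loop $\gamma$ is \emph{regular} for the sphere $\partial B(z,r)$ if $r$ is not the value of $|\gamma-z|$ at a local extremum. Brownian motion is almost surely regular for a given sphere, as one sees from the strong Markov property at the first hit of the sphere after each rational time. By absolute continuity of bridges before their final time, so is $\mu$-almost every loop.

\begin{lemma}\label{cut}
Assume \textup{(M)}. Let $\gamma^\delta$ be paths or loops in $\Gamma^\delta$ converging to $\gamma$ for $\varrho_\kappa$, and let $\gamma$ be regular for finitely many given spheres. Cut the curves at successive entrance times into closed balls and exit times from open balls bounded by these spheres. Then the cut points and the pieces between them converge. This holds whether the times for $\gamma^\delta$ are measured along the curve or at vertices.
\end{lemma}
\begin{proof}
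Choose parameterizations in which the convergence is uniform. Suppose that one cutting time converges and that $\gamma$ next meets the closed ball $A$ at time $t$. Since $A$ is closed, the corresponding time for $\gamma^\delta$ is at least $t-o(1)$. By regularity, $\gamma$ is in the interior of $A$ at times arbitrarily soon after $t$. At such a time $\gamma^\delta$ eventually lies on an edge contained in $A$, so its cutting time is at most $t+o(1)$. Exits are handled in the same way. For loops, first choose converging roots.
\end{proof}

In particular, under (M) it does not matter whether the walk in $(\IP^\kappa_z)$ is stopped on the sphere or at its first vertex outside the ball. It also suffices to consider large integers $R$.

\begin{lemma}\label{start}
Assume \textup{(M)} and $(\IP^\kappa_o)$ for one point $o$.
\begin{enumerate}[(i)]
\item Property $(\IP^\kappa_z)$ holds for every $z$.
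\item If \textup{(H)} holds, then (b) holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $z\neq o$, fix $R_0>|o|+|z|+1$, and let $m$ be large. Start the walk from $\pi_o^\delta$ and condition it to hit $\overline B(z,1/m)$ before leaving $B(0,R_0)$. By Lemma~\ref{cut}, the probability of this event has a positive limit. Let $\pi^{\delta,m}$ be the conditional law of the hitting point, and let $\pi^m$ be its Brownian analogue. By the strong Markov property and Lemma~\ref{cut}, the walk from $\pi^{\delta,m}$ converges to Brownian motion from $\pi^m$, both being stopped on leaving any fixed large ball. As $m\to\infty$, the latter converges to Brownian motion from $z$. A diagonal argument gives $(\IP^\kappa_z)$ with $\pi_z^\delta=\pi^{\delta,m(\delta)}$, where $m(\delta)\to\infty$ slowly.

(ii) By (i), $z$ is a limit of vertices. Let $x^\delta\to z$, and let $G$ be $L$-Lipschitz for $\varrho_0$ with values in $[0,1]$. Let $\xi$ and $\xi'$ be the exit times from $B(z,\eta)$ and $B(0,R)$, with $\eta$ small. The function $x\mapsto\E_x[G(X[\xi,\xi'])]$ is harmonic in $B(z,\eta)$. By Lemma~\ref{osc}, its value at $x^\delta$ and its average under $\pi^\delta_z$ differ by $o(1)$. For small $\delta$, restoring the initial piece $X[0,\xi]$ changes $G$ by at most $3L\eta$. Let $\delta\to0$ and then $\eta\to0$.
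\end{proof}

\subsection{Crossing decomposition}\label{crossing}
This subsection applies both to the walk and to Brownian motion, and we write $X$ and $\mu$ for either case. Fix a point $z$ and radii $0<a<b<c$, and put
\[ A=\overline B(z,a),\qquad O=B(z,b),\qquad \Lambda=B(z,c). \]
Let $\zeta$ be the exit time from $\Lambda$ and let $\sigma_0=0$. Let $\tau_k$ be the first time from $\sigma_{k-1}$ on at which $X\notin O$, and let $\sigma_k$ be the first time after $\tau_k$ at which $X\in A$.

An \emph{entrance} of a loop is the first visit to $A$ following a visit to the complement of $O$. Let $\cN_k$ be the set of loops which stay in $\Lambda$ and have exactly $k$ entrances. For discrete loops, both conditions refer to vertices.

For the walk, let $s$ be the counting measure on the vertices in $A$. Define a measure on curves from $x$ to $y$ by
\[ \T_k(x,y)[G]=\E_x\big[G(X[0,\sigma_k]);\ \sigma_k<\zeta,\ X_{\sigma_k}=y\big]. \]
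For Brownian motion, let $s$ be the surface measure on $\partial A$. For $w\in\partial O$ and $y\in\partial A$, let $\mathbf H_{w,y}$ be the law of Brownian motion from $w$ conditioned to leave the shell $\Lambda\setminus A$ at $y$, multiplied by the Poisson kernel of the shell at $(w,y)$. This kernel is bounded on $\partial O\times\partial A$. With $\oplus$ denoting concatenation, put
\[ \T_k(x,y)[G]=\E_x\Big[\int G(X[0,\tau_k]\oplus\omega)\,\mathbf H_{X_{\tau_k},y}(d\omega);\ \tau_k<\zeta\Big]. \]
In both cases we have, for $x\in O$ and $f\ge0$,
\begin{equation}\label{integrate}
\int f(y)\,\T_k(x,y)[G]\,s(dy)=\E_x\big[f(X_{\sigma_k})\,G(X[0,\sigma_k]);\ \sigma_k<\zeta\big].
\end{equation}
Moreover, for each stopping time $\xi\le\tau_1$,
\begin{equation}\label{markov}
\T_k(x,y)[G]=\E_x\Big[\int G(X[0,\xi]\oplus\omega)\,\T_k(X_\xi,y)(d\omega)\Big].
\end{equation}
In particular, the total mass $h_{k,y}(x)=\T_k(x,y)[1]$ is a harmonic function of $x$ in $O$.

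\begin{proposition}[Trace formula]\label{trace}
For $k\ge1$ and every measurable function $F\ge0$ on loops,
\[ \mu(F;\cN_k)=\frac1k\int\T_k(y,y)[F]\,s(dy). \]
\end{proposition}
\begin{proof}
The discrete case is \cite[Claim~1]{CS}, and we recall the argument. A closed path of length $n$ in $\cN_k$ has $k$ entrances among its $n$ possible roots. By shift invariance, $k\mu(F;\cN_k)$ is the sum of $\prod q(v_i,v_{i+1})$ times the mean of $F$, over the closed paths in $\cN_k$ rooted at an entrance. These are exactly the trajectories $X[0,\sigma_k]$ with $\sigma_k<\zeta$ and $X_{\sigma_k}=X_0$.

In the Brownian case, call an arc from an entrance to the next exit from $O$ an outward crossing. For a rooted loop $l\in\cN_k$ whose root lies in an outward crossing of duration $\lambda$, put $\Phi(l)=F(l)/\lambda$. Put $\Phi=0$ in all other cases. The integral of $\Phi$ over the positions of the root is $kF\mathbf 1_{\cN_k}$, so shift invariance gives
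\[ k\mu(F;\cN_k)=\int\mathbf M_{x,x}[\Phi]\,dx. \]
A loop contributing to the right side starts at some $x\in O$, runs until time $\sigma_k<\zeta$, and then returns to $x$ inside $O$. Let $\mathbf M^O$ be the restriction of $\mathbf M$ to paths in $O$. By the strong Markov property at $\sigma_k$, the right side equals
\[ \int s(dy)\int_Odx\iint\frac{F(\omega_0\oplus\omega)}{t_{\omega_0}+\tau_1(\omega)}\,\mathbf M^O_{y,x}(d\omega_0)\,\T_k(x,y)(d\omega). \]
Fix $y$. The measure $\int_O\mathbf M^O_{y,x}\,dx$ is the integral over $t$ of the law of $W[0,t]$ under $\Pp_y$, restricted to $\{t<\tau_1\}$. By \eqref{markov}, the three inner integrals therefore give
\[ \int_0^\infty\T_k(y,y)\big[\mathbf 1_{\{t<\tau_1\}}F/\tau_1\big]\,dt=\T_k(y,y)[F].\qedhere \]
\end{proof}

\section{Harnack inequality on planar graphs}\label{planar}

In this section the graphs are planar. We show that the convergence of either the walk or the loop measure implies (H).

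\subsection{Circuits}
\begin{definition}
A \emph{circuit around $B(z,r)$} is a closed curve in $\{3r/2<|w-z|<4r\}$ with nonzero winding number about $z$. A curve \emph{contains} a circuit if its restriction to some time interval is one.
\end{definition}

Every connected set which meets both $B(z,r)$ and the complement of $B(z,4r)$ meets each such circuit, since the winding number is locally constant off the circuit. Let $\gamma_0$ be the polygonal curve
\[ (-3,-2)\to(2,-2)\to(2,2)\to(-2,2)\to(-2,-3). \]

\begin{lemma}\label{circuit}
\begin{enumerate}[(i)]
\item A curve at $\varrho_0$-distance less than $r/10$ from $z+r\gamma_0$ contains a circuit around $B(z,r)$.
\item Suppose that a path of $\Gamma^\delta$ contains a circuit around $B(z,r)$. Then every path of $\Gamma^\delta$ which meets both $B(z,r)$ and the complement of $B(z,4r)$ shares a vertex with this circuit. No single edge meets both sets.
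\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $z=0$ and $r=1$. The curve stays in $\{1.9<|w|<3.8\}$. It crosses the square $[-9/4,-7/4]^2$ horizontally while following the first segment of $\gamma_0$, and vertically while following the last one. These two crossings meet. Between the two times at which it passes through a meeting point, the curve follows the boundary of $[-2,2]^2$ within distance $1$, so it winds once around $0$.

(ii) The circuit may begin and end at an interior point of an edge $f$. In that case its first and last pieces either retrace each other or together make up $f$. Hence its range contains a closed curve $\gamma$ with the same winding number which consists of whole edges. A path meeting both sets meets $\gamma$, and by planarity it shares a vertex with $\gamma$. If a single edge meets both sets, then one of its interior points lies on $\gamma$. It is then an edge of $\gamma$, which is impossible because $\gamma$ lies in the annulus.
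\end{proof}

\subsection{From circuits to the Harnack inequality}
Given $z$ and $r$, let $\tau$ be the exit time from $B(z,5r)$. Let $\mathcal E$ be the event that $X[0,\tau]$ contains two circuits around $B(z,r)$ in disjoint time intervals.

\begin{lemma}\label{twocircuits}
Let $p>0$. Suppose that there are a function $h\ge0$, harmonic in $B(z,5r)$, and a vertex $x_0\in B(z,r)$ such that
\begin{equation}\label{hyp}
h(x_0)>0\qquad\text{and}\qquad\E_{x_0}[h(X_\tau);\mathcal E]\ge p\,h(x_0).
\end{equation}
Then every $u\ge0$ which is harmonic in $B(z,5r)$ satisfies $u(x)\le p^{-2}u(y)$ for all vertices $x,y\in B(z,r)$.
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{cross}
u(x)h(y)\le p^{-1}u(y)h(x)\qquad\text{for all vertices }x,y\in B(z,r).
\end{equation}
If not, there are $M>1/p$ and $\lambda>0$ with $u(x)>M\lambda h(x)$ and $u(y)<\lambda h(y)$.

If $f$ is harmonic in $B(z,5r)$ and $f(v)>0$, then some oriented path from $v$ leaves this ball with $f>0$ at all its vertices. Otherwise the walk from $v$ would almost surely reach $\{f\le0\}$ by time $\tau$, contradicting optional stopping. We thus find paths $\beta_+$ from $x$ and $\beta_-$ from $y$, both leaving $B(z,5r)$, such that $u>M\lambda h$ on $\beta_+$ and $u<\lambda h$ on $\beta_-$.

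Let $\sigma_-$ be the time of the first visit to a vertex of $\beta_-$, and let $\sigma_+$ be the time of the next visit to a vertex of $\beta_+$. By Lemma~\ref{circuit}(ii), we have $\sigma_+<\tau$ on $\mathcal E$. Optional stopping for the nonnegative martingales $h(X)$ and $u(X)$ gives
\begin{align*}
p\,h(x_0)&\le\E_{x_0}[h(X_{\sigma_+});\sigma_+<\tau]\le\frac1{M\lambda}\E_{x_0}[u(X_{\sigma_+});\sigma_+<\tau]\\
&\le\frac1{M\lambda}\E_{x_0}[u(X_{\sigma_-});\sigma_-<\tau]\le\frac1M\E_{x_0}[h(X_{\sigma_-});\sigma_-<\tau]\le\frac{h(x_0)}M.
\end{align*}
This contradicts $M>1/p$ and proves \eqref{cross}.

Now apply \eqref{cross} to the constant function $1$. Since $h(x_0)>0$, we find that $h$ is positive on $B(z,r)$ and varies there by a factor of at most $1/p$. Substituting this into \eqref{cross} for a general $u$ proves the lemma.
\end{proof}

\begin{proposition}\label{harnack}
If the graphs are planar and either $(\IP^0_o)$ or $(\LM^0)$ holds, then \textup{(H)} holds with $K=5$.
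\end{proposition}
\begin{proof}
\emph{Small mesh.} Fix $z$ and $r$. The curves (or loops) having a subcurve at distance less than $r/10$ from $z+r\gamma_0$ form an open set. This set has positive probability for Brownian motion from $o$ stopped outside a large ball. Its intersection with a suitable $\mathscr L(R,\epsilon)$ has positive $\mu$-measure. Under either hypothesis, therefore, some path of $\Gamma^\delta$ contains a circuit around $B(z,r)$ once $\delta$ is small. By Lemma~\ref{circuit}(ii), edges meeting $B(z,r)$ then have diameter at most $8r$. Covering $B(0,R)$ by finitely many such balls proves (M).

It remains to verify \eqref{hyp} for small $\delta$, with $p$ independent of $z$ and $r$. Let $\gamma_1$ be the curve which goes straight from $0$ to $(-3,-2)$, follows $\gamma_0$, goes straight back to $(-3,-2)$, and follows $\gamma_0$ again.

\emph{Assume $(\IP_o^0)$.} By Lemma~\ref{start}(i), $(\IP^0_z)$ holds. Consider the open set of curves having an initial segment at distance less than $r/10$ from $z+r\gamma_1$. By the support theorem and scaling, Brownian motion from $z$, stopped outside a large ball, lies in this set with a probability $2p>0$ independent of $z$ and $r$. By Lemma~\ref{circuit}(i), the walk from $\pi_z^\delta$ therefore realizes $\mathcal E$ with probability at least $p$ for small $\delta$. The same is then true from some vertex $x_0\in B(z,r)$, so \eqref{hyp} holds with $h=1$.

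\emph{Assume $(\LM^0)$.} Let $\gamma_2$ be the loop which follows $\gamma_1$, goes straight to $(-4,-6)$, and returns straight to $0$. Let $\mathcal U$ be the open $\varrho_0$-ball of radius $r/10$ around $z+r\gamma_2$. Use the notation of Section~\ref{crossing} with $(a,b,c)=(r/2,5r,8r)$.

For small $\delta$, a discrete loop in $\mathcal U$ belongs to $\cN_1$, and it makes two successive circuits between its entrance and its next exit from $O$. Also, every discrete loop in $\cN_1$ lies in $\overline B(z,9r)$ and has diameter at least $r$. By the portmanteau theorem and the invariance properties of $\mu$, there are absolute constants $m_1,m_2\in(0,\infty)$ such that $\mu^\delta(\mathcal U)\ge m_1$ and $\mu^\delta(\cN_1)\le m_2$ for small $\delta$. Proposition~\ref{trace} and \eqref{markov} give
\[ \sum_{y\in A}\E_y[h_{1,y}(X_\tau);\mathcal E]\ge m_1,\qquad\sum_{y\in A}h_{1,y}(y)\le m_2. \]
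Hence some vertex $y\in A$ satisfies \eqref{hyp} with $x_0=y$, $h=h_{1,y}$ and $p=m_1/m_2$.
\end{proof}

\section{Scaling limit of the loop soup}\label{limit}

In this section $d\ge2$ is arbitrary and planarity is not assumed.

\subsection{From the walk to the loop measure}
\begin{proposition}\label{forward}
Properties \textup{(H)} and $(\IP^\kappa_o)$ imply $(\LM^\kappa)$.
\end{proposition}
\begin{proof}
\emph{Step 1: localization.} Let $F$ be Lipschitz with values in $[0,1]$, and suppose it vanishes outside $\mathscr L(R,\epsilon)$. Put $b=\epsilon/3$ and $a=b/(2K)$. Choose finitely many points $z_i$ such that the balls $B(z_i,a/4)$ cover $B(0,R)$, and put $\psi_i(\ell)=(a/2-\dist(z_i,\ell))^+$. Then
\[ F=\sum_i\frac{F\psi_i}{\max(a/4,\sum_j\psi_j)}, \]
and each term is Lipschitz. We may thus assume that $F(\ell)=0$ unless $\ell$ meets $B(z,a/2)$, for a fixed point $z$.

Use the notation of Section~\ref{crossing}, with $c>b$ so large that $B(0,R)\subset\Lambda$. For small $\delta$, every discrete loop with $F\neq0$ has a vertex in $A$ and a vertex outside $O$. As a function of closed curves, $F$ is Lipschitz, so it extends to a function $G$ on all curves with values in $[0,1]$ and some Lipschitz constant $L\ge1$. Proposition~\ref{trace} gives
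\begin{equation}\label{series}
\mu^\delta(F)=\sum_{k\ge1}\frac{S_k}{k},\qquad S_k=\int\T_k(y,y)[G]\,s(dy),
\end{equation}
and the same formula holds for $\mu(F)$.

Each estimate below is to be read in two ways. For the walk, $\delta$ is small and $\pi_w$ denotes the law $\pi_w^\delta$ provided by Lemma~\ref{start}(i). For Brownian motion, $\pi_w$ is the Dirac mass at $w$. We increase $C$ and decrease $\theta(\cdot)$ so that (H) and Lemma~\ref{osc} also hold for classical harmonic functions.

\emph{Step 2: domination.} The function $h_{k,y}$ is harmonic in $O=B(z,2Ka)$. On $B(z,2a)$ it is therefore at most $C$ times its average under $\pi_z$. By \eqref{integrate}, for $f\ge0$,
\begin{equation}\label{dom}
\int f(y)\sup_{x\in B(z,2a)}h_{k,y}(x)\,s(dy)\le C\,\E_{\pi_z}[f(X_{\sigma_k});\ \sigma_k<\zeta].
\end{equation}
The function $x\mapsto\Pp_x(\zeta<\sigma_1)$ is also harmonic in $O$. By $(\IP^\kappa_z)$ and Lemma~\ref{cut}, its average under $\pi_z$ converges to the Brownian value, which is positive. By (H), this function is at least some constant $c_0>0$ on $B(z,2a)$ for all small $\delta$. The strong Markov property and \eqref{dom} now give
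\[ S_k\le C\,\Pp_{\pi_z}(\sigma_k<\zeta)\le C(1-c_0)^k. \]
By dominated convergence in \eqref{series}, it suffices to prove that $S_k$ converges to its Brownian value for each fixed $k$.

\emph{Step 3: removing the initial piece.} Fix $0<\eta<\min(1,a/4)$. Partition $\R^d$ into half-open cubes of a grid, of diameter less than $\theta(\eta)\eta$. We only consider the finitely many cubes $Q$ which meet $A$. Let $z_Q$ be the center of $Q$, and let $\xi_Q$ be the exit time from $B(z_Q,\eta)$. Put
\[ u_{Q,y}(x)=\E_x\big[\T_k(X_{\xi_Q},y)[G]\big],\qquad S_k'=\sum_Q\int_Qu_{Q,y}(y)\,s(dy). \]
By \eqref{markov}, $S_k'$ is obtained from $S_k$ by deleting the piece $X[0,\xi_Q]$ before applying $G$. This piece has diameter at most $3\eta$ and ends in $B(z,2a)$. Deleting it changes $G$ by at most $L(3\eta+\kappa(\xi_Q\wedge1))$. Apply \eqref{dom} to the function $f(y)=3\eta+\kappa\,\E_y[\xi_Q\wedge1]$, $y\in Q$. We get
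\[ |S_k-S_k'|\le LC\big(3\eta+\kappa\,\E_{\pi_z}[\tilde\xi\wedge1;\ \sigma_k<\zeta]\big), \]
where $\tilde\xi$ is the time needed after $\sigma_k$ to leave $B(z_Q,\eta)$, for the cube $Q$ containing $X_{\sigma_k}$.

For Brownian motion the last expectation is at most $\eta^2$. Moreover, $W_{\sigma_k}$ has a density on $\partial A$, so it almost surely avoids the faces of the cubes. If $\kappa=1$, then $(\IP^1_z)$ and Lemma~\ref{cut} show that the expectation for the walk converges to the Brownian one. Hence in all cases
\begin{equation}\label{first}
|S_k-S_k'|\le4LC\eta+o(1).
\end{equation}

\emph{Step 4: separating the two ends.} For fixed $y$, the function $u_{Q,y}$ is nonnegative and harmonic in $B(z_Q,\eta)$. Both $Q$ and the support of $\pi_{z_Q}$ lie in $B(z_Q,\theta(\eta)\eta)$. By Lemma~\ref{osc}, for $y\in Q$ the value $u_{Q,y}(y)$ is within a factor $e^\eta$ of $\int u_{Q,y}\,d\pi_{z_Q}$. Integrating in $y$ and using \eqref{integrate}, we see that $S_k'$ is within a factor $e^\eta$ of
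\[ S_k''=\sum_Q\E_{\pi_{z_Q}}\big[G(X[\xi_Q,\sigma_k]);\ \sigma_k<\zeta,\ X_{\sigma_k}\in Q\big]. \]
Since $S_k'\le C$ by \eqref{dom}, it follows that
\begin{equation}\label{second}
|S_k'-S_k''|\le C(e^\eta-1).
\end{equation}
The sum $S''_k$ is finite, and the walk is no longer required to end at a prescribed vertex. By $(\IP^\kappa_{z_Q})$ and Lemma~\ref{cut}, each term converges to its Brownian counterpart. Combining \eqref{first} and \eqref{second} for both processes, the upper limit of the distance between $S_k$ and its Brownian value is at most $8LC\eta+2C(e^\eta-1)$. Let $\eta\to0$.
\end{proof}

\subsection{From the loop measure to the walk}
\begin{proposition}\label{backward}
Properties \textup{(H)} and $(\LM^\kappa)$ imply $(\IP^\kappa_z)$ for every $z$.
\end{proposition}
\begin{proof}
Let $m$ be a large integer, and use Section~\ref{crossing} with
\[ a=1/m,\qquad b=m/\theta(1/m),\qquad c=2b. \]
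By Lemma~\ref{osc}, for small $\delta$, every nonnegative harmonic function in $O$ varies by a factor of at most $e^{1/m}$ on $B(z,m)$. As before, we choose $\theta$ so that this also holds for Brownian motion.

By $(\LM^\kappa)$ and Lemma~\ref{cut}, we have $\mu^\delta(\cN_1)\to\mu(\cN_1)\in(0,\infty)$. Proposition~\ref{trace} shows that
\[ \pi^{\delta,m}(dy)=\frac{h_{1,y}(y)\,s(dy)}{\mu^\delta(\cN_1)} \]
is a probability measure on $A$. Let $\pi^m$ be its Brownian analogue.

Let $|z|+1<R<m-|z|-1$, and let $\xi$ be the exit time from $B(0,R)$. For $\ell\in\cN_1$, let $\Pi(\ell)$ be the piece of $\ell$ from its entrance to its next exit from $B(0,R)$. By Proposition~\ref{trace} and \eqref{markov},
\[ \mu^\delta(G\circ\Pi;\cN_1)=\int\E_y\big[G(X[0,\xi])\,h_{1,y}(X_\xi)\big]\,s(dy). \]
Both $y$ and $X_\xi$ lie in $B(z,m)$, so $h_{1,y}(X_\xi)$ is within a factor $e^{1/m}$ of $h_{1,y}(y)$. Thus the law of $\Pi$ under $\mu^\delta(\,\cdot\mid\cN_1)$ is within total variation distance $e^{1/m}-1$ of the law of $X[0,\xi]$ started from $\pi^{\delta,m}$. The same holds for $\mu$, $W$ and $\pi^m$.

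By $(\LM^\kappa)$ and Lemma~\ref{cut}, the law of $\Pi$ under $\mu^\delta(\,\cdot\mid\cN_1)$ converges to its law under $\mu(\,\cdot\mid\cN_1)$. The L\'evy--Prokhorov distance between the stopped walk from $\pi^{\delta,m}$ and the stopped Brownian motion from $\pi^m$ therefore has upper limit at most $2(e^{1/m}-1)$ as $\delta\to0$. Both initial laws are supported in $\overline B(z,1/m)$ and do not depend on $R$. Letting $m=m(\delta)\to\infty$ slowly, as in Lemma~\ref{start}(i), gives $(\IP_z^\kappa)$.
\end{proof}

\subsection{Restriction to a domain}
For a bounded open set $D\subset\C$, let $E_m$ be the union of the components of $\C\setminus D$ of diameter at least $1/m$. This set is closed, because a Hausdorff limit of continua is a continuum.

\begin{lemma}\label{boundary}
If $D$ is admissible, then the boundary of the open set $\mathscr L_D$ is $\mu$-null.
\end{lemma}
\begin{proof}
Let $d=2$. By admissibility, it suffices to show that almost every loop which meets $E_m$ has a neighborhood of loops which all meet $\C\setminus D$.

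Let $T$ be the hitting time of $E_m$ by Brownian motion. By the strong Markov property, scaling and Blumenthal's law, almost surely on $\{T<\infty\}$ the following holds: for arbitrarily small $r$, and arbitrarily soon after $T$, the path has a subcurve at distance less than $r/10$ from $W_T+r\gamma_0$. A Brownian bridge from $x$ to $x$ which meets $E_m$ does so before its final time, so by absolute continuity it has the same property. Choose such an $r$ with $8r<1/m$. By Lemma~\ref{circuit}(i), every sufficiently close loop contains a circuit around $B(W_T,r)$. That circuit meets the component of $\C\setminus D$ containing $W_T$.

If $d\ge3$, a loop in the boundary of $\mathscr L_D$ lies in $\overline D$ and meets $\partial D$. By Blumenthal's law, Brownian motion enters the exterior cone immediately after hitting $\partial D$. Hence such loops are $\mu$-null.
\end{proof}

\begin{lemma}\label{poisson}
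For the topology defined by $\varrho_\kappa$, property $(\LM^\kappa)$ implies (c), and (d) implies $(\LM^\kappa)$.
\end{lemma}
\begin{proof}
Assume $(\LM^\kappa)$, and let $\epsilon>0$ avoid the countably many values for which $\mu(\ell\subset D,\ \diam\ell=\epsilon)>0$. By Lemma~\ref{boundary}, the restrictions of $\mu^\delta$ to $\{\ell\subset D:\diam\ell>\epsilon\}$ converge weakly to the restriction of $\mu$, which is finite. By Skorokhod's theorem, the corresponding Poisson processes can be coupled so that their numbers of loops eventually agree and these loops converge. Leave all other loops unmatched. The upper limit of the distance between the soups is then at most $\epsilon/2$. Since $\epsilon$ is arbitrarily small, (c) follows.

Assume (d). Let $F$ be continuous with values in $[0,1/2]$, and suppose it vanishes outside $\mathscr L(R,\epsilon)$. The function $\cL\mapsto\prod_{\ell\in\cL}(1-F(\ell))$ is bounded and continuous on the space of soups. Indeed, along a convergent sequence, the finitely many limiting loops of diameter at least $\epsilon/2$ are matched with converging loops, and all other loops eventually have diameter less than $\epsilon$. For $D=B(0,R)$, the expectations of this function under the two soups are $e^{-\alpha\mu^\delta(F)}$ and $e^{-\alpha\mu(F)}$. Hence $\mu^\delta(F)\to\mu(F)$, and $(\LM^\kappa)$ follows by linearity.
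\end{proof}

\subsection{Proof of Theorems \ref{main}, \ref{general} and \ref{timed}}
\begin{proof}
Balls are admissible, so (c) implies (d). By Lemma~\ref{poisson}, statements (c), (d) and $(\LM^\kappa)$ are therefore equivalent for either value of $\kappa$.

Assume (H). By Propositions~\ref{forward} and~\ref{backward}, these statements are also equivalent to $(\IP^\kappa_o)$. For $\kappa=1$, this is Theorem~\ref{timed} under (H). For $\kappa=0$, we have (b)$\Rightarrow$(a)$\Rightarrow(\IP^0_o)$ trivially, and $(\IP_o^0)\Rightarrow$(b) by Lemma~\ref{start}(ii). This proves Theorem~\ref{general}.

Now suppose instead that the graphs are planar. Since $\varrho_0\le\varrho_1$, each statement in Theorems~\ref{main} and~\ref{timed} implies $(\IP^0_o)$ or $(\LM^0)$. By Proposition~\ref{harnack}, each of them implies (H), so the previous case applies.
\end{proof}

\subsection{Proof of Corollary \ref{rcm}}
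\begin{proof}
We use the quenched invariance principle of Andres, Barlow, Deuschel and Hambly \cite{ABDH}. Let $d\ge2$, and consider i.i.d.\ conductances in $[0,\infty)$ with $\Pp(\omega_e>0)$ above the critical probability of bond percolation, which is $1/2$ for $d=2$. Their theorem states that, for almost every $\omega$, the diffusively rescaled walk with jump rates $\omega_e$, started at a fixed vertex of the infinite cluster, converges to Brownian motion with covariance $\sigma^2I$, for a deterministic $\sigma>0$.

Take $\lambda=\sigma^{-2}$, and run through each straight edge during the preceding holding time. The resulting curve stays within $\delta$ of the jump process, so $(\IP^1_0)$ holds. For $d=2$ the graphs are planar. For $d\ge3$ they satisfy (H), because Delmotte's elliptic Harnack inequality \cite{Del} holds on $\Z^d$ for conductances bounded away from $0$ and $\infty$. Theorem~\ref{timed} applies in both cases.
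\end{proof}

\appendix
\section{Sharpness of the hypotheses}\label{sharp}

\subsection{Graphs that are not planar}
Take the lattices $\delta\Z^d$ and $\delta\Z^d+(\delta/2,\dots,\delta/2)$, and join them by one short unoriented edge at distance of order $1/\delta$ from the origin. Simple random walk on this connected graph satisfies (b). In any fixed ball, for small $\delta$, the graph consists of two disjoint lattices. Each lattice satisfies (H), so by Proposition~\ref{forward} each contributes $\mu$ in the limit. Thus $\mu^\delta$ converges to $2\mu$, and (d) fails.

\subsection{Convergence in one disc}
Let $h(w)=3+\operatorname{Re}w$. On $\delta\Z^2$ with $\delta<1/2$, put $q(u,v)=h(v)/(4h(u))$ for $u\in B(0,2)$, and put $q(u,v)=1/4$ elsewhere. The factors of $h$ cancel along any loop in $B(0,1)$. The soup in this disc is therefore that of simple random walk, and it converges to the BLS. However, $1/h$ is harmonic for $q$ in $B(0,2)$. For the walk from $0$, its mean at the exit from $B(0,1)$ is thus $1/3$, whereas the Brownian value is $1/\sqrt8$. So (b) fails, and by Theorem~\ref{main} so does (a).

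\subsection{Domains that are not admissible}
An example of such a domain is a disc from which a totally disconnected compact set of positive area has been removed.

\begin{proposition}
If a bounded open set $D\subset\C$ is not admissible, then there are planar graphs satisfying (a) such that $\cL^\delta_{\alpha,D}$ converges in law to $\cL_{\alpha,D}$ for no $\alpha>0$.
\end{proposition}
\begin{proof}
Let $E=\bigcup_mE_m$ and $g(\epsilon)=\mu(\ell\subset D,\ \diam\ell>\epsilon)$. Loops in $D$ avoid $E$, and by hypothesis so does a set of other loops of positive measure. Hence there are $c_0>0$ and a continuity point $\epsilon$ of $g$ such that
\[ \mu(\ell\cap E=\emptyset,\ \diam\ell>\epsilon)>g(\epsilon)+c_0. \]
Fix $m$. Choose $\eta>0$ so that the open set
\[ \mathcal U=\{\ell:\ \dist(\ell,E_m)>\eta,\ \diam\ell>\epsilon\} \]
has $\mu$-measure greater than $g(\epsilon)+c_0$. The square lattice satisfies $(\LM^0)$, so we can choose $\delta_m<1/m$ such that the same bound holds for the loop measure of $\delta_m\Z^2$.

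Let $Z=\{x\notin D:\dist(x,E_m)\ge\eta\}$. This set is compact, and each of its points lies in a component of $\C\setminus D$ of diameter less than $1/m$. In a compact metric space, each component is the intersection of its open and closed neighborhoods. Applying this to the complement of $D$ in the Riemann sphere, we cover $Z$ by finitely many disjoint sets of diameter less than $1/m$, each open and closed in $\C\setminus D$. Take small disjoint polygonal neighborhoods of these sets, fill in the holes of their components, and keep the maximal ones. We obtain finitely many disjoint closed Jordan discs $\Delta_i$ which cover $Z$, have diameter less than $1/m$, and satisfy $\partial\Delta_i\subset D$.

The compact set $\Delta_i\setminus D$ lies in the interior of $\Delta_i$. Hence there is a homeomorphism $\phi$ of $\C$ which is the identity outside the discs, preserves each disc, and sends each $\Delta_i\setminus D$ into an open face of $\delta_m\Z^2$. Define $\Gamma^{\delta_m}=\phi^{-1}(\delta_m\Z^2)$. Since $\phi$ moves points by less than $1/m$, these planar graphs satisfy (a).

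Let $\ell\in\mathcal U$ be a lattice loop, and let $x\notin D$. Either $\phi(x)$ lies in an open face, or $\phi(x)=x$ is within $\eta$ of $E_m$. In both cases $\phi(x)\notin\ell$. Thus $\phi^{-1}(\ell)\subset D$, and so
\[ \mu^{\delta_m}(\ell\subset D,\ \diam\ell>\epsilon-2/m)>g(\epsilon)+c_0. \]
If the soups in $D$ converged, the second part of the proof of Lemma~\ref{poisson}, applied to continuous functions of the diameter, would show that the left side tends to $g(\epsilon)$. This is a contradiction.
\end{proof}

\end{document}
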